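\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openquestion}[theorem]{Open Question}
\newtheorem{mainquestion}{Main Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\struct}[1]{\mathfrak{#1}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\base}{\operatorname{base}}
\newcommand{\word}{\operatorname{word}}
\newcommand{\Mark}{\mathsf{Mark}}
\newcommand{\Flag}{\mathsf{Flag}}
\newcommand{\Owns}{\mathsf{Owns}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\error}{\mathsf{error}}

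\begin{document}

\title[Finitely bounded homogeneous structures are not dense]{Finitely Bounded Homogeneous Structures Are Not Dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lachlan's classification problem concerns the homogeneous structures that embed finitely many prescribed finite structures and omit finitely many others. We answer two basic questions about such constraints.

Our first result is that solvable constraints need not have a finitely bounded solution. There is a homogeneous structure in a finite relational signature, and a number $n$, such that no homogeneous structure with the same substructures of size at most $n$ has a recursively enumerable age. Hence not every finitely homogeneous structure is a limit of finitely bounded ones.

Our second result, on which the first rests, is an analogue of Higman's embedding theorem. With auxiliary relations, finitely many constraints can enforce the omission of any recursively enumerable set of finite structures, and nothing more than that, while homogeneity is retained.

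Finally, we determine how hard it is to solve constraints: a Turing degree computes the age of a solution of every solvable finite set of constraints if and only if it is a PA degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Homogeneous structures and their bounds}

A countable structure in a finite relational signature is \emph{homogeneous} if all isomorphisms between its finite substructures are restrictions of automorphisms. By Fra\"iss\'e's theorem, such a structure is determined by its \emph{age}, the class of finite structures that embed into it. The age can in turn be specified by listing finite structures that do not embed, called \emph{bounds}. If finitely many bounds suffice, then the structure is \emph{finitely bounded}, or \emph{finitely constrained}.

The order of the rationals, the random graph and the generic partial order are finitely bounded, and so are all stable homogeneous structures~\cite{CherlinLachlan}. Finitely bounded homogeneous structures serve as the standard finitely presented objects of the subject, notably in constraint satisfaction~\cite{BodirskyBook}; see~\cite{Macpherson} for a survey. There are only countably many of them, whereas there are continuum many homogeneous directed graphs.

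\begin{example}\label{ex:henson}
For every set $\mathcal T$ of finite tournaments with at least two vertices, the finite oriented graphs omitting $\mathcal T$ form the age of a homogeneous structure $\struct H_{\mathcal T}$. Henson~\cite{Henson} obtained continuum many structures in this way. Each of them is approximated by finitely bounded ones. Indeed, if $\mathcal T_n$ consists of the members of $\mathcal T$ with at most $n$ vertices, then $\struct H_{\mathcal T_n}$ is finitely bounded and has the same substructures of size at most $n$ as $\struct H_{\mathcal T}$.
\end{example}

\subsection{The approximation problem}

A \emph{constraint pair} $(\mathcal A,\mathcal B)$ consists of two finite sets of finite structures in a common finite relational signature. A \emph{solution} is a homogeneous structure in this signature which embeds all members of $\mathcal A$ and no member of $\mathcal B$. Lachlan proposed the study of solvability of constraint pairs as a precise form of the task of classifying homogeneous structures~\cite{Lachlan,CherlinMemoir}.

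The solution sets of constraint pairs form a basis of a compact topology on the ages of homogeneous structures. Say that two structures \emph{agree up to size $n$} if the same structures with at most $n$ elements embed into them. Then $\struct M$ is a limit of finitely bounded homogeneous structures if and only if, for every $n$, one of them agrees with $\struct M$ up to size $n$. The truncation in Example~\ref{ex:henson} shows that this holds for all structures with free amalgamation.

The \emph{approximation problem} asks whether it holds in general. A positive answer would mean that every solvable constraint pair has a solution with a finite description, so that wild homogeneous structures occur only as limits of tame ones. We know the problem from Cherlin's writings on Lachlan's programme (for which see~\cite{CherlinMemoir,CherlinTwo}), but cannot say where it first appeared in print.

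\subsection{Contributions}

We address the approximation problem together with a more general question.

\begin{mainquestion}\label{mq:dense}
Is every homogeneous structure in a finite relational signature a limit of finitely bounded homogeneous structures?
\end{mainquestion}

\begin{mainquestion}\label{mq:force}
Which sets of finite structures can be excluded from a homogeneous structure by finitely many constraints, if auxiliary relations are allowed?
\end{mainquestion}

\subsubsection{Approximation fails}

The answer to Main Question~\ref{mq:dense} is negative. It remains negative if finite boundedness is replaced by any effective way of listing the age.

\begin{restatable}{theorem}{thmdense}\label{thm:dense}
There are a homogeneous structure $\struct M$ without algebraicity in a finite relational signature and a number $n$ such that no homogeneous structure which agrees with $\struct M$ up to size $n$ has a recursively enumerable age.
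\end{restatable}

A finitely bounded homogeneous structure has a decidable age. By quantifier elimination, so does each of its first-order reducts in a finite relational signature. Thus $\struct M$ is not even a limit of homogeneous structures that are such reducts.

\subsubsection{Enumerable obstructions are finitely presentable}

It is convenient to replace constraints by first-order sentences. This makes no difference: the homogeneous models of a sentence are the solutions of finitely many constraint pairs (Lemma~\ref{lem:transfer}).

Let $\tau$ be a finite relational signature. Consider a structure $\struct N$ whose signature contains $\tau$, a unary symbol $P$ and a binary symbol $E$. If $E$ is a congruence of the $\tau$-structure induced on $P$, then we call the quotient the \emph{base} of $\struct N$ and denote it by $\base(\struct N)$.

\begin{restatable}{theorem}{thmpresent}\label{thm:present}
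Let $\tau$ be a finite relational signature and let $\mathcal F$ be a recursively enumerable set of non-empty finite $\tau$-structures. There is a first-order sentence $\varphi$ in a finite relational signature such that the bases of the homogeneous models of $\varphi$ are, up to isomorphism, precisely the non-empty homogeneous $\tau$-structures which omit all members of $\mathcal F$.
\end{restatable}

Conversely, for every sentence, the finite structures omitted by the bases of all its homogeneous models form a recursively enumerable set (Proposition~\ref{prop:closed}). This settles Main Question~\ref{mq:force}.

The proof has two ingredients. The first is a system of linear equations over $\mathbb F_2$, indexed by tuples of a homogeneous structure, which simulates an automaton with two stacks. The automaton searches the base for a member of $\mathcal F$, and the system is solvable if and only if the search fails. The second ingredient turns solvability into a consequence of homogeneity. We add elements called \emph{names}, and require any two names to carry a solution of the equations that both of them mark. In a homogeneous model, every finite set of equations is marked by two different names.

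\subsubsection{Solutions can be as hard as possible}

Theorem~\ref{thm:dense} is a special case of the following statement, which shows that solution sets realize all non-empty effectively closed sets up to Medvedev equivalence.

\begin{restatable}{theorem}{thmdegrees}\label{thm:degrees}
For every non-empty $\Pi^0_1$ class $Q\subseteq\{0,1\}^{\mathbb N}$ there is a first-order sentence $\varphi_Q$ in a finite relational signature with the following properties.
\begin{enumerate}
\item\label{it:down} A member of $Q$ can be computed, uniformly, from any enumeration of the age of any homogeneous model of $\varphi_Q$.
\item\label{it:up} The age of some homogeneous model of $\varphi_Q$ can be computed, uniformly, from any member of $Q$.
\end{enumerate}
\end{restatable}

\begin{corollary}\label{cor:PA}
A Turing degree computes the age of a solution of every solvable constraint pair if and only if it is a PA degree.
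\end{corollary}

\subsection{Related work}

The closest earlier work consists of two recent counterexamples. Bodirsky, Hubi\v cka and Kone\v cn\'y~\cite{BHK} refuted the Ramsey expansion conjecture using two binary trees which read a common set of levels in opposite directions. Carnevale, Feller, Karl and Pinsker~\cite{CFKP} refuted Thomas' conjecture by taking pairs as levels, with two orders that are opposite on pairs with the same first entry.

Our trees are those of~\cite{CFKP}, with an additional entry in each level that stores data. Lemma~\ref{lem:words} and the amalgamation of trees come from~\cite{BHK}. Lemma~\ref{lem:separation} is the Separation Lemma of~\cite{CFKP}, and the colourings in Section~\ref{sec:degrees} appear there as well. We derive the Separation Lemma from a one-step identity (Lemma~\ref{lem:square}), which refines a computation in~\cite[Prop.~5]{BHK}. The homogeneous structures constructed in both papers are finitely bounded. What we add is the reading of this identity as a stack operation, the resulting simulation, and the use of names.

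Computations have been encoded into amalgamation diagrams by Rydval~\cite{Rydval}, who proved lower bounds for deciding the amalgamation property. To handle algebraicity we replace points by infinite equivalence classes. This is the relational wreath product, used for the same purpose by Pinsker, Rydval, Sch\"obi, Spiess and Winkler~\cite{PRSSW}; see also~\cite{Bodor}.

Our statements are modelled on classical ones. Theorems~\ref{thm:dense} and~\ref{thm:degrees} correspond to the theorems of Hanf and Myers~\cite{Hanf,Myers} and of Simpson~\cite{Simpson} on tilings. Theorem~\ref{thm:present} corresponds to Higman's embedding theorem~\cite{Higman}, and to Kleene's theorem on finite axiomatizability with additional predicates~\cite{Kleene}. Kleene's theorem gives no control over the homogeneity of the expansion, which is the difficulty here.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} collects standard material. Section~\ref{sec:trees} introduces the construction on which all our results are based. We apply it once in Section~\ref{sec:present} to prove Theorem~\ref{thm:present}, and a second time in Section~\ref{sec:degrees} to prove the remaining statements. Open questions are discussed in Section~\ref{sec:conclusion}.

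\section{Preliminaries}\label{sec:prelim}

All structures are finite or countably infinite. All signatures are finite and have no nullary symbols, and ages contain the empty structure. Sums and products of truth values are taken in $\mathbb F_2$.

\subsection{Amalgamation}

A class of finite structures has \emph{disjoint amalgamation} if, whenever two members $\struct B,\struct C$ intersect in a common substructure $\struct A$, some member contains both as substructures. We allow $\struct A$ to be empty.

We use Fra\"iss\'e's theorem~\cite[Thm.~7.1.2]{Hodges} in the following form, which permits function symbols. Let $\mathcal C$ be a class of finite structures which is closed under isomorphisms and substructures and has disjoint amalgamation. Then there is a structure $\struct M$, the \emph{limit} of $\mathcal C$, whose finitely generated substructures are up to isomorphism the members of $\mathcal C$, and which is homogeneous. If $\struct A\subseteq\struct B\in\mathcal C$, then every embedding of $\struct A$ into $\struct M$ extends to $\struct B$. Homogeneous relational structures with the same age are isomorphic.

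A \emph{congruence} of a relational structure is an equivalence relation such that membership of a tuple in a relation depends only on the classes of its entries. A structure has \emph{no algebraicity} if the pointwise stabilizer of a finite set never has a finite orbit outside this set.

\subsection{Sentences and constraints}

\begin{lemma}\label{lem:transfer}
Two homogeneous relational structures which agree up to size $n$ satisfy the same sentences of quantifier rank at most $n$.
\end{lemma}

\begin{proof}
Let $h$ be a partial isomorphism between the two structures whose domain $X$ has fewer than $n$ elements, and let $x$ be an element of the first structure. The substructure on $X\cup\{x\}$ embeds into the second structure. By homogeneity, the embedding can be chosen to extend $h$. The same holds with the roles exchanged, so the back-and-forth game of length $n$ is won by the second player.
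\end{proof}

\subsection{Function symbols}

Let $\sigma$ be a signature whose function symbols are binary. A $\sigma$-structure is \emph{flat} if the substructure generated by any set $X$ consists of $X$ and the values $f(x,y)$ with $f\in\sigma$ and $x,y\in X$.

The relational signature $\sigma^\flat$ has one symbol for each atomic $\sigma$-formula with terms of depth at most two, up to renaming of variables. It is finite, and we regard the relation symbols of $\sigma$ as members of it. Every $\sigma$-structure $\struct A$ defines a $\sigma^\flat$-structure $\struct A^\flat$ on the same domain.

For every $\sigma$-sentence $\psi$ there is a $\sigma^\flat$-sentence $\psi^\flat$ whose models are exactly the structures $\struct A^\flat$ with $\struct A\models\psi$. It states that the symbols for the formulas $f(x,y)=z$ are graphs of functions, that all other symbols have their intended meaning, and that $\psi$ holds.

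\begin{lemma}\label{lem:flat}
A flat structure $\struct A$ is homogeneous if and only if $\struct A^\flat$ is homogeneous.
\end{lemma}

\begin{proof}
The two structures have the same automorphisms, and an isomorphism between finite substructures of $\struct A$ is a partial isomorphism of $\struct A^\flat$. Conversely, extend a finite partial isomorphism $h$ of $\struct A^\flat$ by $f(x,y)\mapsto f(h(x),h(y))$. Since $h$ preserves and reflects the atomic formulas of depth at most two, this is a well-defined isomorphism between the generated substructures of $\struct A$.
\end{proof}

\subsection{Computability}

A \emph{$\Pi^0_1$ class} is the set of infinite branches of a computable binary tree. For such a class, the finite strings which no member extends form a recursively enumerable set, by K\H onig's lemma. A \emph{PA degree} is a Turing degree which computes a member of every non-empty $\Pi^0_1$ class. The complete consistent extensions of Peano arithmetic form a non-empty $\Pi^0_1$ class, and all its members have PA degree and are non-computable; see~\cite{Soare}. We identify classes of finite structures with elements of $\{0,1\}^{\mathbb N}$ through a fixed effective coding.

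\section{Two trees with names}\label{sec:trees}

Throughout this section, $\tau$ is a relational signature and $\struct H$ is a non-empty homogeneous $\tau$-structure. We construct homogeneous structures with base $\struct H$, and isolate a single sentence that captures the properties we need from them.

\subsection{Grounds}

The signature $\gamma$ consists of $\tau$, unary symbols $P$ and $L$, binary symbols $E$ and $<$, and six binary function symbols $\delta^\pm_1,\delta^\pm_2,\delta^\pm_3$. Elements of $P$ are \emph{points} and elements of $L$ are \emph{leaves}. We write $\delta^\pm$ for the triple $(\delta^\pm_1,\delta^\pm_2,\delta^\pm_3)$.

A \emph{level} is a triple of points. A linear order $<$ on the points induces two linear orders on the levels. The order $<_+$ is lexicographic. The order $<_-$ also compares first entries first, but reverses $<_+$ on levels with the same first entry. For distinct levels $d$ and $e$ we therefore have:
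\begin{enumerate}
\item[(O1)] if the first entry of $e$ is smaller than that of $d$, then $e<_+d$ and $e<_-d$;
\item[(O2)] if $e$ and $d$ have the same first entry, then $e<_+d$ or $e<_-d$.
\end{enumerate}

A \emph{ground} is a $\gamma$-structure with the following properties.
\begin{enumerate}
\item[(G1)] Every element is either a point or a leaf. The relations in $\tau\cup\{E,<\}$ hold only on points. The relation $<$ orders the points linearly, and $E$ is a congruence of the $\tau$-structure on the points.
\item[(G2)] For distinct leaves $x,y$ and each sign, $\delta^\pm(x,y)=\delta^\pm(y,x)$ is a level. On all other pairs, each function returns its first argument.
\item[(G3)] For three distinct leaves $x,y,z$ and each sign, the $<_\pm$-least of $\delta^\pm(x,y)$, $\delta^\pm(y,z)$, $\delta^\pm(x,z)$ occurs exactly twice in this list.
\end{enumerate}
Let $\mathcal G(\struct H)$ be the class of finite grounds whose base embeds into $\struct H$.

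Fix a sign and a finite set $D$ of levels containing all values of $\delta^\pm$ on distinct leaves. A \emph{labelling} of a set of leaves assigns to them distinct words $x^\pm\in\{0,1\}^D$ such that $\delta^\pm(x,y)$ is the $<_\pm$-first position at which $x^\pm$ and $y^\pm$ differ. The first differences of any three distinct binary words satisfy (G3). The following converse is from~\cite[Lem.~3]{BHK}.

\begin{lemma}\label{lem:words}
In a finite ground, every labelling of a set of leaves extends to a labelling of all leaves.
\end{lemma}

\begin{proof}
It suffices to add one leaf $x$ to a labelled set $Y$. If $Y$ is empty, take any word. Otherwise choose $y\in Y$ such that $d\coloneqq\delta^\pm(x,y)$ is largest, and obtain $x^\pm$ from $y^\pm$ by changing the bit at $d$.

Let $z\in Y\setminus\{y\}$ and $e\coloneqq\delta^\pm(y,z)$. If $e=d$, then (G3) makes $\delta^\pm(x,z)$ larger than $d$, contrary to the choice of $y$. So $e\neq d$, and (G3) gives $\delta^\pm(x,z)=\min(d,e)$. This is the first position at which $x^\pm$ and $z^\pm$ differ.
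\end{proof}

\begin{lemma}\label{lem:groundAP}
The class $\mathcal G(\struct H)$ has disjoint amalgamation.
\end{lemma}

\begin{proof}
Let $\struct B,\struct C\in\mathcal G(\struct H)$ intersect in $\struct A$. By homogeneity, their bases have embeddings into $\struct H$ which agree on the base of $\struct A$. Together these give a map from the points of $\struct B$ and $\struct C$ to $\struct H$. Extend it arbitrarily to one new point $p^*$. Define $E$ as the kernel of this map, and the $\tau$-relations as preimages. Extend the two orders to a linear order in which $p^*$ is largest.

Let $D$ be the set of levels not involving $p^*$, and put $d^*\coloneqq(p^*,p^*,p^*)$. This level lies above $D$ in both orders. For each sign, label the leaves of $\struct A$ by words in $\{0,1\}^D$. Extend this labelling to $\struct B$ and, separately, to $\struct C$. Then append a bit at $d^*$, equal to $1$ for the leaves in $C\setminus A$ and to $0$ for all others. The words are now pairwise distinct, and first differences within $\struct B$ and within $\struct C$ are unchanged. Defining $\delta^\pm$ as the first difference gives the required amalgam.
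\end{proof}

\subsection{Squares and blocks}

A \emph{chain from $p$ to $b$} of \emph{length} $n\geq0$ is a sequence of levels $s=(d_n,\dots,d_1)$ of the form
\[
d_j=(p_j,p_{j-1},a_j),\qquad b=p_0<p_1<\dots<p_n=p.
\]
We write $|s|\coloneqq n$ and $\word(s)\coloneqq a_n\cdots a_1$. The empty chain is the only chain from $b$ to $b$, and there is no chain from $p$ to $b$ if $p<b$. We think of $s$ as a stack with top $d_n$, and write $d\cdot s$ for the result of putting $d$ on top.

For a level $d$, a \emph{$d$-square} is a quadruple $S=(x,x',y,y')$ of leaves with $x\neq x'$, $y\neq y'$ and
\[
\delta^+(x,x')=d=\delta^-(y,y').
\]
We write $z\in S$ for $z\in\{x,x'\}\times\{y,y'\}$, and call $z_S\coloneqq(x,y)$ the \emph{corner} of $S$.

For a chain $t$, a \emph{$t$-block} is a set $X$ of $2^{|t|}$ leaves such that, for all distinct $x,x'\in X$, the levels $\delta^+(x,x')$ and $\delta^-(x,x')$ are equal and occur in $t$.

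For the next two lemmas, fix a finite ground and, for each sign, a labelling of its leaves by words indexed by all its levels. For a chain $s$ and leaves $x,y$, put
\[
f_s(x,y)\coloneqq\prod_{d\in s}x^+(d)\,y^-(d)\in\mathbb F_2.
\]
Summing $f_s$ over a square pops the top of $s$ if it is the level of the square, and gives zero otherwise.

\begin{lemma}\label{lem:square}
Let $d=(p,q,a)$ with $p>q\geq b$, let $S$ be a $d$-square, and let $s$ be a chain from $p$ to $b$. Then
\[
\sum_{z\in S}f_s(z)=
\begin{cases}
f_{s'}(z_S)&\text{if }s=d\cdot s'\text{ for some }s',\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Write $S=(x,x',y,y')$. Since $p>b$, we have $s=e\cdot s'$ for a level $e$ with first entry $p$. By (O1), all levels of $s'$ lie below $d$ in both orders. On these levels, $x^+$ agrees with $(x')^+$ and $y^-$ agrees with $(y')^-$. Hence
\[
\sum_{z\in S}f_s(z)=\bigl(x^+(e)+(x')^+(e)\bigr)\bigl(y^-(e)+(y')^-(e)\bigr)f_{s'}(z_S).
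\]
If $e=d$, then both brackets are $1$. Otherwise (O2) shows that one of them is $0$.
\end{proof}

\begin{lemma}[{cf.~\cite[Lem.~3.5]{CFKP}}]\label{lem:separation}
Let $s$ and $t$ be chains from $p$ to $b$, and let $X$ be a $t$-block. Then $\sum_{z\in X^2}f_s(z)$ is $1$ if $s=t$, and $0$ otherwise.
\end{lemma}

\begin{proof}
We use induction on $|t|$. If $t$ is empty, then so is $s$, and the sum has the single term $1$.

Let $t=d\cdot t'$. Restricting $x^+$ to the levels of $t$ is injective on $X$, and hence a bijection from $X$ onto the set of all binary words on these levels. Let $X'\coloneqq\{x\in X\mid x^+(d)=0\}$, which is a $t'$-block. For $x\in X'$, let $x^d\in X$ be the leaf whose restricted word differs from that of $x$ only at $d$. Then $\delta^+(x,x^d)=\delta^-(x,x^d)=d$.

Thus $X^2$ is partitioned by the $d$-squares $(x,x^d,y,y^d)$ with $x,y\in X'$. By Lemma~\ref{lem:square}, the sum vanishes unless $s=d\cdot s'$. In that case it equals $\sum_{z\in(X')^2}f_{s'}(z)$, and the induction hypothesis applies.
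\end{proof}

\subsection{Names}

Let $\rho$ be a relational signature disjoint from $\gamma$. A \emph{pattern} is a quantifier-free $(\gamma\cup\rho)$-formula with at least one variable in which symbols from $\rho$ are applied only to variables. A set $\Phi$ of patterns is \emph{admissible for $\struct H$} if every member of $\mathcal G(\struct H)$ has an expansion by $\rho$ in which no tuple satisfies a pattern from $\Phi$. The expansions of different members need not be related.

We extend $\gamma$ to a signature $\sigma$. It has unary symbols for three new sorts, called \emph{names}, \emph{tags} and \emph{keys}, and the relations
\[
\Mark(u,g,a,b),\qquad \Owns(u,k),\qquad \Flag(u,v,a,b),\qquad R^*(u,v,\bar a)\quad(R\in\rho).
\]
Here $u,v$ range over names, $g$ over tags and $k$ over keys, while $a$, $b$ and the entries of $\bar a$ range over \emph{ground elements}, that is, points and leaves.

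For names $u,v$, a set $X$ of ground elements is \emph{$(u,v)$-flagged} if $\Flag(u,v,a,b)$ holds for all $a,b\in X$, including $a=b$. The \emph{$(u,v)$-colouring} interprets each $R\in\rho$ on the ground elements as $R^*(u,v,\cdot)$.

Consider the following conditions on a $\sigma$-structure.
\begin{enumerate}
\item[(C1)] The five sorts partition the domain, and relations hold only on the indicated sorts. The ground elements form a ground. Except on pairs of distinct leaves, the functions return their first argument.
\item[(C2)] If $u\neq v$, then $\Mark(u,g,a,b)$ and $\Mark(v,g,a,b)$ imply $\Flag(u,v,a,b)$.
\item[(C3)] If $u\neq v$, then no tuple from a $(u,v)$-flagged set satisfies a pattern from $\Phi$ in the $(u,v)$-colouring.
\end{enumerate}
Every structure satisfying (C1) is flat. Let $\mathcal C(\struct H,\Phi)$ be the class of finite $\sigma$-structures which satisfy (C1)--(C3) and whose base embeds into $\struct H$. It is closed under isomorphisms and substructures.

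\begin{proposition}\label{prop:AP}
If $\Phi$ is admissible for $\struct H$, then $\mathcal C(\struct H,\Phi)$ has disjoint amalgamation.
\end{proposition}

\begin{proof}
Let $\struct B,\struct C\in\mathcal C(\struct H,\Phi)$ intersect in $\struct A$. Amalgamate their grounds to $\struct G\in\mathcal G(\struct H)$ by Lemma~\ref{lem:groundAP}. Add the names, tags and keys of $\struct B$ and $\struct C$, and take the union of the relations in $\sigma\setminus\gamma$.

Call an ordered pair of names \emph{mixed} if one of them lies in $B\setminus A$ and the other in $C\setminus A$. For every mixed pair $(u,v)$, declare the whole of $\struct G$ to be $(u,v)$-flagged. As the $(u,v)$-colouring take an expansion of $\struct G$ provided by admissibility. This changes neither $\struct B$ nor $\struct C$. Condition (C1) holds, and so do (C2) and (C3) for mixed pairs.

Let $(u,v)$ be a pair of distinct names that is not mixed. By symmetry we may assume $u,v\in B$. Every tuple in $\Mark$, and every tuple in $\Flag$ that starts with $(u,v)$, lies within $B$ or within $C$.

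Suppose first that $u$ or $v$ lies outside $A$. If both names mark $(g,a,b)$, then this triple lies in $B$. Likewise, every $(u,v)$-flagged set lies in $B$. So (C2) and (C3) are inherited from $\struct B$.

Now suppose that $u,v\in A$. A marked triple lies within $B$ or within $C$. So does a $(u,v)$-flagged set, because it can contain neither a new element of $\struct G$, nor both an element of $B\setminus A$ and one of $C\setminus A$. So (C2) and (C3) are inherited from $\struct B$ or from $\struct C$.
\end{proof}

For admissible $\Phi$, we denote the limit of $\mathcal C(\struct H,\Phi)$ by $\struct M(\struct H,\Phi)$. It satisfies (C1)--(C3).

\subsection{One sentence suffices}

Let $\psi$ be a $\sigma$-sentence expressing (C1), (C2) and the following statements. It depends on $\tau$ and $\rho$, but not on $\struct H$ or $\Phi$.
\begin{enumerate}
\item[(A1)] There exist a point, a leaf and a name.
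\item[(A2)] For all points $p,q$ there is a point $p'>q$ with $E(p,p')$.
\item[(A3)] For every leaf $x$ and every level $d$ there is a leaf $x'\neq x$ such that $\delta^+(x,x')=\delta^-(x,x')=d$.
\item[(A4)] For every name $u$ and all ground elements $a,b$ there is a tag $g$ with $\Mark(u,g,a,b)$.
\item[(A5)] For every name $u$ there are keys $k,k'$ with $\Owns(u,k)$ and $\neg\Owns(u,k')$.
\end{enumerate}

\begin{proposition}\label{prop:models}
Let $\struct N$ be a homogeneous model of $\psi$.
\begin{enumerate}
\item\label{it:base} The base of $\struct N$ is non-empty and homogeneous.
\item\label{it:blocks} Let $d\cdot t$ be a chain and $X$ a $t$-block. For $x\in X$ let $x^d$ be a leaf provided by \textup{(A3)}. Then $X\cup\{x^d\mid x\in X\}$ is a $(d\cdot t)$-block. In particular, every chain has a block.
\item\label{it:flag} Every finite set of ground elements is $(u,v)$-flagged for some names $u\neq v$.
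\end{enumerate}
\end{proposition}

\begin{proof}
For \eqref{it:base}, take a finite partial isomorphism of the base and enumerate its domain. By (A2), we can choose representatives of the enumerated classes in increasing order, and likewise for their images. The resulting map between two finite sets of points is an isomorphism of substructures of $\struct N$. It extends to an automorphism of $\struct N$, which induces the required automorphism of the base.

For \eqref{it:blocks}, let $x,y\in X$ be distinct and let $e\coloneqq\delta^+(x,y)=\delta^-(x,y)$. By (O1), $e$ lies below $d$ in both orders. Thus $x^d\neq y$, and (G3) for $x,x^d,y$ gives $\delta^\pm(x^d,y)=e$. Thus $x^d\neq y^d$, and (G3) for $y,y^d,x^d$ gives $\delta^\pm(x^d,y^d)=e$. The first claim follows. The second follows by induction, since any single leaf is a block for an empty chain.

For \eqref{it:flag}, let $X$ be a finite set of ground elements and $u$ a name. For all $a,b\in X$ choose a tag $g_{ab}$ with $\Mark(u,g_{ab},a,b)$, and choose keys $k,k'$ as in (A5). Let $\struct A$ be the finite substructure generated by $X$ and these tags.

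Neither $A\cup\{k\}$ nor $A\cup\{k'\}$ contains a name, and every relation of arity at least two that involves a key also involves a name. So the map that fixes $A$ pointwise and sends $k$ to $k'$ is an isomorphism of substructures. Extend it to an automorphism, and let $v$ be the image of $u$. Then $\Owns(v,k')$ holds, so $v\neq u$. Moreover, $\Mark(v,g_{ab},a,b)$ holds for all $a,b\in X$. By (C2), the set $X$ is $(u,v)$-flagged.
\end{proof}

\begin{proposition}\label{prop:limit}
If $\Phi$ is admissible for $\struct H$, then $\struct M(\struct H,\Phi)$ satisfies $\psi$, and its base is isomorphic to $\struct H$.
\end{proposition}

\begin{proof}
In each of (A1)--(A5), the given elements generate a substructure with at most one name. In (A3), this substructure also has only one leaf, so adding $x'$ cannot violate (G3). In every case we can add the requested elements and stay within $\mathcal C(\struct H,\Phi)$, since (C2) and (C3) are vacuous when there is at most one name. Hence the limit contains such elements.

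Every finite substructure of $\struct H$, with any linear order and with equality as $E$, is a member of $\mathcal C(\struct H,\Phi)$ consisting of points. So the base of the limit has the same age as $\struct H$. It is homogeneous by Proposition~\ref{prop:models}\eqref{it:base}.
\end{proof}

\section{Forbidding a recursively enumerable set}\label{sec:present}

This section is devoted to Theorem~\ref{thm:present}. Fix $\tau$ and $\mathcal F$ as in its statement. We call a $\tau$-structure \emph{$\mathcal F$-free} if no member of $\mathcal F$ embeds into it.

\subsection{Automata with two stacks}

Our automata operate on the points of a ground. An automaton has finitely many states, including $\load$ and $\error$. It also has finitely many registers, each holding a point, and two stacks of points.

A \emph{control} $\kappa$ consists of a state and the register contents. A \emph{configuration} is a triple $(\kappa,w_1,w_2)$, where $w_1,w_2$ are words over the points, written with the top letter first. It is \emph{initial} if its state is $\load$ and both words are empty.

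There are finitely many instructions, and each passes from a given state to a given state. An instruction either leaves the stacks alone, pushes a point $a$ onto a given stack, or pops a point $a$ from a given stack. It applies whenever a given quantifier-free $(\tau\cup\{E\})$-formula holds for the old register contents, the new register contents and, if present, $a$.

\begin{lemma}\label{lem:automaton}
There is an automaton with the following properties over every ground $\struct G$.
\begin{enumerate}
\item\label{it:det} Configurations in state $\error$ have no successor, and configurations in a state other than $\load$ have at most one.
\item\label{it:safe} If $\base(\struct G)$ is $\mathcal F$-free, then $\error$ is not reachable from any configuration in state $\load$.
\item\label{it:find} If $\base(\struct G)$ is not $\mathcal F$-free and $\struct G$ has at least two points, then $\error$ is reachable from an initial configuration.
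\end{enumerate}
\end{lemma}

\begin{proof}
In state $\load$, the automaton may push any point onto the first stack. If its first two registers differ, it may also leave this state, never to return. From then on it is deterministic, and it never changes these two registers. Call their contents $0$ and $1$. Strings of $0$s and $1$s of a fixed length encode the symbols of any finite alphabet.

Two stacks can simulate the tape of a Turing machine by storing its parts to the left and to the right of the head. We let each tape cell consist of an encoded symbol followed by a point.

The automaton first pushes an end marker onto the second stack. It then pops pairs $(e,a)$ from the first stack. As long as $e=0$, it stores $a$ in a new cell on the second stack. When it meets $e\neq0$, it pushes an end marker onto the first stack. If the first stack runs empty before that, then no instruction applies. The stored points form the \emph{input list}, and the automaton never looks below the end markers again.

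The simulated Turing machine can copy points from its tape to registers and test atomic formulas there. In this way it writes down the $(\tau\cup\{E\})$-diagram of the input list, and computes the quotient by $E$. It then enumerates $\mathcal F$, and enters $\error$ if it finds a member that embeds into this quotient.

Item~\ref{it:det} holds by construction. Item~\ref{it:safe} holds because, whatever the stacks contained at the start, the quotient is a substructure of $\base(\struct G)$. Item~\ref{it:find} holds because every finite list of points can be loaded.
\end{proof}

\subsection{The linear system}

Fix such an automaton. For every state, the signature $\rho$ has one relation symbol. Its arguments are the register contents, three points $b,p_1,p_2$, and two pairs of leaves $z_1,z_2$. We view these relations as $\mathbb F_2$-valued functions and write
\[
U_\kappa(b;\,p_1,z_1;\,p_2,z_2),
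\]
where the control $\kappa$ specifies both the symbol and the register contents.

Write $\kappa\xrightarrow{i,a}\kappa'$ if some instruction passes from $\kappa$ to $\kappa'$ while pushing $a$ onto stack $i$, or from $\kappa'$ to $\kappa$ while popping $a$ from stack $i$. We impose the following equations for all values of the variables.
\begin{enumerate}
\item[(E1)] If the state of $\kappa$ is $\load$, then $U_\kappa(b;\,b,z_1;\,b,z_2)=1$.
\item[(E2)] If the state of $\kappa$ is $\error$, then $U_\kappa(b;\,p_1,z_1;\,p_2,z_2)=0$.
\item[(E3)] If an instruction passes from $\kappa$ to $\kappa'$ and leaves the stacks alone, then
\[
U_{\kappa'}(b;\,p_1,z_1;\,p_2,z_2)=U_\kappa(b;\,p_1,z_1;\,p_2,z_2).
\]
\item[(E4)] If $\kappa\xrightarrow{1,a}\kappa'$, if $p>q\geq b$, and if $S$ is a $(p,q,a)$-square, then
\[
\sum_{z\in S}U_{\kappa'}(b;\,p,z;\,p_2,z_2)=U_\kappa(b;\,q,z_S;\,p_2,z_2).
\]
\item[(E5)] If $\kappa\xrightarrow{2,a}\kappa'$, if $p>q\geq b$, and if $S$ is a $(p,q,a)$-square, then
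\[
\sum_{z\in S}U_{\kappa'}(b;\,p_1,z_1;\,p,z)=U_\kappa(b;\,p_1,z_1;\,q,z_S).
\]
\end{enumerate}
There are finitely many states and instructions. So the violations of these equations are described by a finite set $\Phi_{\mathcal F}$ of patterns. For this set, condition (C3) is expressed by a single $\sigma$-sentence $\chi$.

\begin{lemma}\label{lem:complete}
If $\struct H$ is a non-empty homogeneous $\mathcal F$-free $\tau$-structure, then $\Phi_{\mathcal F}$ is admissible for $\struct H$.
\end{lemma}

\begin{proof}
Let $\struct G\in\mathcal G(\struct H)$. For a configuration $c$ over $\struct G$, put $\alpha(c)\coloneqq0$ if $\error$ is reachable from $c$ in zero or more steps, and $\alpha(c)\coloneqq1$ otherwise.

We claim that $\alpha(c)=\alpha(c')$ whenever $c'$ is a successor of $c$. If $c$ is in state $\load$, then both values are $1$ by Lemma~\ref{lem:automaton}\eqref{it:safe}. Otherwise, by Lemma~\ref{lem:automaton}\eqref{it:det}, $c$ is not in state $\error$ and $c'$ is its only successor. This proves the claim.

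Choose labellings of the leaves by Lemma~\ref{lem:words}, and define
\[
U_\kappa(b;\,p_1,z_1;\,p_2,z_2)\coloneqq\sum_{s_1,s_2}\alpha\bigl(\kappa,\word(s_1),\word(s_2)\bigr)\,f_{s_1}(z_1)\,f_{s_2}(z_2),
\]
where $s_i$ ranges over the finitely many chains from $p_i$ to $b$ in $\struct G$.

In (E1), only the empty chains occur, and $\alpha$ is $1$ on initial configurations. Equations (E2) and (E3) hold term by term. For (E4), Lemma~\ref{lem:square} shows that the left-hand side equals
\[
\sum_{s_1',s_2}\alpha\bigl(\kappa',a\word(s_1'),\word(s_2)\bigr)\,f_{s_1'}(z_S)\,f_{s_2}(z_2),
\]
where $s_1'$ ranges over the chains from $q$ to $b$. For all words $w_1,w_2$, one of the configurations $(\kappa,w_1,w_2)$ and $(\kappa',aw_1,w_2)$ is a successor of the other. By the claim, $\alpha$ takes the same value on both, so the sum equals the right-hand side of (E4). The proof of (E5) is symmetric.
\end{proof}

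\begin{lemma}\label{lem:sound}
The base of every homogeneous model of $\psi\wedge\chi$ is $\mathcal F$-free.
\end{lemma}

\begin{proof}
Suppose that $\struct N$ is a counterexample. By (A1) and (A2), it has infinitely many points. So Lemma~\ref{lem:automaton}\eqref{it:find} gives a run $c_0,\dots,c_m$ over its ground, from an initial configuration to one in state $\error$. Choose points $b=p_0<p_1<\dots<p_m$.

Let $W$ be the set of words occurring as stack contents in the run. These words have length at most $m$. Since the stacks start empty, $aw\in W$ implies $w\in W$. We define a chain $t_w$ from $p_{|w|}$ to $b$ and a $t_w$-block $X_w$ for each $w\in W$. For the empty word, take the empty chain and a single leaf. For $aw\in W$, put
\[
d\coloneqq(p_{|w|+1},p_{|w|},a),\qquad t_{aw}\coloneqq d\cdot t_w,\qquad X_{aw}\coloneqq X_w\cup\{x^d\mid x\in X_w\},
\]
using Proposition~\ref{prop:models}\eqref{it:blocks}. Then $X_{aw}^2$ is partitioned by the $d$-squares $(x,x^d,y,y^d)$ with $x,y\in X_w$. Their corners enumerate $X_w^2$.

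The points $p_j$, the points occurring in the run, and the leaves in the blocks $X_w$ form a finite set. By Proposition~\ref{prop:models}\eqref{it:flag}, it is $(u,v)$-flagged for some $u\neq v$. As $\struct N\models\chi$, the $(u,v)$-colouring satisfies all instances of (E1)--(E5) within this set. Using this colouring, define for each configuration of the run
\[
V(\kappa,w_1,w_2)\coloneqq\sum_{z_1\in X_{w_1}^2}\ \sum_{z_2\in X_{w_2}^2}U_\kappa(b;\,p_{|w_1|},z_1;\,p_{|w_2|},z_2).
\]

We have $V(c_0)=1$ by (E1) and $V(c_m)=0$ by (E2). A step that leaves the stacks alone preserves $V$ by (E3). A step on the first stack connects $(\kappa,w_1,w_2)$ and $(\kappa',aw_1,w_2)$, in one direction or the other, where $\kappa\xrightarrow{1,a}\kappa'$. Summing (E4) over the squares that partition $X_{aw_1}^2$, and over $z_2\in X_{w_2}^2$, shows that $V$ takes the same value on both. Steps on the second stack are handled by (E5). Hence $V(c_0)=V(c_m)$, a contradiction.
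\end{proof}

\subsection{Proof of Theorem~\ref{thm:present}}

\thmpresent*

\begin{proof}
Put $\varphi\coloneqq(\psi\wedge\chi)^\flat$. By Lemma~\ref{lem:flat}, the homogeneous models of $\varphi$ are the structures $\struct N^\flat$ where $\struct N$ is a homogeneous model of $\psi\wedge\chi$. Their bases are non-empty and homogeneous by Proposition~\ref{prop:models}\eqref{it:base}, and $\mathcal F$-free by Lemma~\ref{lem:sound}.

Conversely, let $\struct H$ be non-empty, homogeneous and $\mathcal F$-free. By Lemma~\ref{lem:complete}, the structure $\struct M(\struct H,\Phi_{\mathcal F})$ exists. It satisfies $\chi$ by construction. By Proposition~\ref{prop:limit}, it satisfies $\psi$ and its base is isomorphic to $\struct H$. So $\struct M(\struct H,\Phi_{\mathcal F})^\flat$ is the required model of $\varphi$.
\end{proof}

\section{Constraints without computable solutions}\label{sec:degrees}

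Theorem~\ref{thm:present} only forbids substructures, and a solution might comply by containing very little. We now construct bases in which homogeneity forces one binary choice for each natural number. Theorem~\ref{thm:present} can then rule out all computable sequences of choices.

\subsection{Forcing a choice for every length}

Apply Section~\ref{sec:trees} to the one-element structure $\struct H_0$ in the empty signature, with $\rho$ consisting of one quaternary symbol $C$. Denote the resulting signature $\sigma$ by $\sigma_0$, and the resulting sentence $\psi$ by $\psi_0$.

If $t$ is a chain from $p$ to $b$ and $X$ is a $t$-block, then the \emph{parity} of $(t,X)$ in a colouring is
\[
\sum_{x,y\in X}C(p,b,x,y).
\]
For $I\in\{0,1\}^{\mathbb N}$, let $\Phi_I$ contain one pattern for each $n$. This pattern states that its variables list the points of a chain $t$ of length $n$ and the leaves of a $t$-block $X$, and that the parity of $(t,X)$ differs from $I(n)$.

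\begin{lemma}\label{lem:I}
For every $I\in\{0,1\}^{\mathbb N}$, the set $\Phi_I$ is admissible for $\struct H_0$.
\end{lemma}

\begin{proof}
Given a member of $\mathcal G(\struct H_0)$, label its leaves and put
\[
C(p,b,x,y)\coloneqq\sum_s I(|s|)\,f_s(x,y),
\]
where $s$ ranges over the chains from $p$ to $b$. By Lemma~\ref{lem:separation}, every pair $(t,X)$ has parity $I(|t|)$.
\end{proof}

We put $\struct H_I\coloneqq\struct M(\struct H_0,\Phi_I)^\flat$. By Proposition~\ref{prop:limit} and Lemma~\ref{lem:flat}, this is a homogeneous model of $\psi_0^\flat$.

For $n\in\mathbb N$ and $\varepsilon\in\{0,1\}$, an \emph{$(n,\varepsilon)$-witness} is a tuple that lists two distinct names $u,v$, the points of a chain $t$ of length $n$, and the leaves of a $t$-block $X$, such that:
\begin{itemize}
\item the listed points and leaves form a $(u,v)$-flagged set;
\item $(t,X)$ has parity $\varepsilon$ in the $(u,v)$-colouring.
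\end{itemize}
This is expressed by a quantifier-free $\sigma_0^\flat$-formula which can be computed from $(n,\varepsilon)$. We use that formula to define witnesses in arbitrary $\sigma_0^\flat$-structures.

\begin{lemma}\label{lem:witness}
Every homogeneous model of $\psi_0^\flat$ contains, for each $n$, an $(n,0)$-witness or an $(n,1)$-witness. Every $(n,\varepsilon)$-witness in $\struct H_I$ satisfies $\varepsilon=I(n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flat}, the model has the form $\struct N^\flat$ for a homogeneous model $\struct N$ of $\psi_0$. By (A1) and (A2), there is a chain of length $n$. It has a block by Proposition~\ref{prop:models}\eqref{it:blocks}, and suitable names exist by Proposition~\ref{prop:models}\eqref{it:flag}. The second statement is (C3) for $\Phi_I$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:degrees} and~\ref{thm:dense}}

\thmdegrees*

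\begin{proof}
Let $\tau$ be the signature $\sigma_0^\flat$. We take the symbols that Section~\ref{sec:trees} adds to $\tau$ to be new. Let $\mathcal F$ be the set of finite $\tau$-structures for which there is a string $\varepsilon_0\cdots\varepsilon_m$ such that:
\begin{itemize}
\item no member of $Q$ extends this string;
\item the structure contains an $(n,\varepsilon_n)$-witness for every $n\leq m$.
\end{itemize}
This set is recursively enumerable. Let $\varphi$ be the sentence constructed for it in the proof of Theorem~\ref{thm:present}. Let $\varphi_Q$ be the conjunction of $\varphi$ with the statement that the base satisfies $\psi_0^\flat$. This statement is first-order: restrict the quantifiers to $P$ and replace equality by $E$.

For item~\ref{it:down}, let $\struct N$ be a homogeneous model of $\varphi_Q$. Its base is a homogeneous $\mathcal F$-free model of $\psi_0^\flat$. Taking the bases of the enumerated structures turns an enumeration of $\age(\struct N)$ into one of $\age(\base(\struct N))$.

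For each $n$, search this enumeration for an $(n,0)$-witness or an $(n,1)$-witness, and let $\varepsilon_n$ be the parity of the first one found. The search ends by Lemma~\ref{lem:witness}. For every $m$, some finite substructure of the base contains an $(n,\varepsilon_n)$-witness for all $n\leq m$. It does not belong to $\mathcal F$, so some member of $Q$ extends $\varepsilon_0\cdots\varepsilon_m$. As $Q$ is closed, the sequence $(\varepsilon_n)_{n\in\mathbb N}$ belongs to $Q$.

For item~\ref{it:up}, let $I\in Q$. By Lemma~\ref{lem:witness}, the structure $\struct H_I$ is $\mathcal F$-free. Hence $\struct M(\struct H_I,\Phi_{\mathcal F})^\flat$ is a homogeneous model of $\varphi_Q$. It remains to compute its age from $I$.

In any $\struct M(\struct H,\Phi)$, a set of $m$ elements generates at most $m+6m^2$ elements. So the age of $\struct M(\struct H,\Phi)^\flat$ can be computed from $\mathcal C(\struct H,\Phi)$ by a bounded search. Membership of a finite structure $\struct A$ in $\mathcal C(\struct H_0,\Phi_I)$ is decidable from $I$, since only the patterns with $2^n\leq|A|$ matter. This gives $\age(\struct H_I)$. As $\Phi_{\mathcal F}$ is finite, $\age(\struct H_I)$ computes $\mathcal C(\struct H_I,\Phi_{\mathcal F})$, and hence the required age.
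\end{proof}

\thmdense*

\begin{proof}
Let $Q$ be a non-empty $\Pi^0_1$ class without computable members. By Theorem~\ref{thm:degrees}\eqref{it:up}, the sentence $\varphi_Q$ has a homogeneous model $\struct N$.

Let $\struct M$ have domain $\mathbb N\times N$. Its relations are the preimages of those of $\struct N$ under the second projection, together with a new relation $\sim$ for the kernel of this projection. This is the wreath product of an infinite set without structure with $\struct N$. The wreath product of two homogeneous structures is homogeneous, and it has no algebraicity if the first factor has none~\cite[Prop.~3.1]{PRSSW}. So $\struct M$ has both properties.

Let $n$ be the quantifier rank of a sentence stating that $\sim$ is a congruence whose quotient satisfies $\varphi_Q$. Suppose that $\struct M'$ is homogeneous and agrees with $\struct M$ up to size $n$. By Lemma~\ref{lem:transfer}, $\struct M'$ satisfies this sentence.

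The quotient $\struct M'/{\sim}$ is homogeneous, because each of its finite partial isomorphisms lifts to a partial isomorphism between representatives. Its age consists of the quotients of the members of $\age(\struct M')$. If the latter were recursively enumerable, then Theorem~\ref{thm:degrees}\eqref{it:down} would produce a computable member of $Q$.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{prop:closed}
Let $\varphi$ be a sentence in a finite relational signature. The ages of its homogeneous models form a $\Pi^0_1$ class, and so do the ages of the solutions of a constraint pair. If all homogeneous models of $\varphi$ have a base, then the finite structures which embed into none of these bases form a recursively enumerable set.
\end{proposition}

\begin{proof}
By Fra\"iss\'e's theorem, the ages of homogeneous structures are the non-empty classes that are closed under isomorphisms and substructures and have amalgamation, including over the empty structure. In a relational signature, an amalgam of $\struct B$ and $\struct C$ can be taken to have at most $|B|+|C|$ elements. So these requirements form a computable list of conditions, each of which concerns finitely many structures.

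A constraint pair adds finitely many such conditions. So does $\varphi$, since by Lemma~\ref{lem:transfer} its truth depends only on the members of the age of bounded size.

A finite structure embeds into the base of $\struct N$ if and only if $\age(\struct N)$ contains a member of the same size whose base is isomorphic to it. This is one more condition of the same kind, and it can be computed from the finite structure. The last statement follows because emptiness of a $\Pi^0_1$ class is recursively enumerable in its index.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PA}]
By Proposition~\ref{prop:closed}, a PA degree computes the age of a solution of every solvable constraint pair.

Conversely, let $Q$ be the class of complete consistent extensions of Peano arithmetic. Let $\struct N$ be a homogeneous model of $\varphi_Q$, and let $n$ be the quantifier rank of $\varphi_Q$. List the structures of size at most $n$ up to isomorphism. Put those that embed into $\struct N$ into $\mathcal A$, and the others into $\mathcal B$. Then $(\mathcal A,\mathcal B)$ is solvable, and every solution satisfies $\varphi_Q$ by Lemma~\ref{lem:transfer}. By Theorem~\ref{thm:degrees}\eqref{it:down}, the age of every solution computes a member of $Q$.
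\end{proof}

\section{Conclusion and outlook}\label{sec:conclusion}

Finitely many constraints can be solvable without admitting any solution with an effective description. Consequently, a classification of all finitely bounded homogeneous structures would not determine which constraint pairs are solvable. We close with three directions that our arguments do not reach.

\subsection{Small arities}

We have made no attempt to keep the signature small. The trees alone need relations that compare the levels of two pairs of leaves, and the equations use many more variables. Our method therefore says nothing about binary signatures.

\begin{openquestion}
What is the least arity in which some homogeneous structure is not a limit of finitely bounded homogeneous structures?
\end{openquestion}

\subsection{Unique solutions}

If a constraint pair has exactly one solution, then the age of that solution is the only member of a $\Pi^0_1$ class, and is therefore decidable. Our construction does not produce unique solutions, because nothing prevents a solution from omitting additional large configurations.

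\begin{openquestion}
If a constraint pair has exactly one solution up to isomorphism, must this solution be finitely bounded?
\end{openquestion}

\subsection{Positive requirements}

Theorem~\ref{thm:present} deals with conditions that forbid substructures. An arbitrary $\Pi^0_1$ class of ages may also demand that infinitely many given structures be present. Lemma~\ref{lem:witness} shows that some demands of this kind can be enforced, but only for structures of a special shape.

\begin{openquestion}
Which $\Pi^0_1$ classes of ages of homogeneous structures arise from the bases of the homogeneous models of a single sentence?
\end{openquestion}

\end{document}
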